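\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\renewcommand{\thealgo}{\Alph{algo}}

\newcommand{\rsc}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\title{Fast Scalar Products of D-finite Symmetric Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chyzak, Mishna and Salvy proved that differential equations for the scalar
product of two D-finite symmetric series can be computed in finite time.
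We give a Las Vegas algorithm whose cost is single exponential, with an
exponent linear in the number $n$ of power sums. For series in one parameter
given by differential equations of order and degree at most $d$, it uses
$((n+1)d)^{O(n)}$ arithmetic operations on average. The least order of an
equation for the scalar product can be $d^n$, and the original algorithm can
take $d^{\Omega(n^2)}$ steps. The new algorithm handles any number of
parameters in both arguments, requires no Weyl closure, and is correct
whenever the scalar product is a well-defined power series. It rests on a
method for multiple residues of D-finite series with arbitrary singularities.
\end{abstract}

\section*{Introduction}

A power series is D-finite when its partial derivatives span a
finite-dimensional space over the rational functions. Such a series can be
handled through a finite system of linear differential equations. Each closure
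property of the class therefore raises two computational questions: how to
find equations for the result, and at what cost.

Gessel~\cite{Gessel}, building on a theorem of Lipshitz~\cite{Lipshitz},
showed that the scalar product $\rsc FG$ of two D-finite symmetric series is
D-finite in the remaining parameters. He assumes that one of the series
involves only finitely many power sums $p_1,\dots,p_n$ and that the scalar
product is a well-defined power series. Chyzak, Mishna and Salvy~\cite{CMS}
answered the first question for this operation. Their main theorem says that
their Algorithms 1 and~3 produce, in finite time, a D-finite ideal of
operators annihilating $\rsc FG$. These algorithms compute Weyl closures and
then eliminate variables at higher and higher degrees. The termination proof
uses noetherianity, and the authors point out that it gives no estimate of the
running time.

Later work has extended the practical range of the method. The reduction
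procedure of Chyzak and Mishna~\cite{CM} found the equations for 5-, 6- and
7-regular graphs, but is not guaranteed to terminate. The holonomic
integration algorithm of Brochet, Chyzak and Lairez~\cite{BCL} reached
8-regular graphs; the truncation order it needs is not known in advance. On
the theoretical side, Chen, Chyzak, Ma and Zhu~\cite{CCMZ} obtained
single-exponential bounds on the \emph{size} of equations for diagonals of
D-finite series. When a dimension count in the style of Lipshitz is run as an
algorithm, however, it searches for an operator in all the derivations at
once, and the exponent in the cost becomes quadratic in the number of
variables. An exponent linear in the number of variables was achieved for
integrals of \emph{rational} functions by Bostan, Lairez and Salvy~\cite{BLS}.
For general D-finite integrands, reduction algorithms are available in
\emph{one} integration variable~\cite{BCLS,vdH}.

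We obtain a linear exponent for arbitrary D-finite series. Suppose that $F$
and $G$ depend on $k$ parameters and are given by first-order systems of
dimensions $R_F$ and $R_G$, with coefficients of degree at most $\delta$.
Theorem~\ref{thm:main} states that a D-finite description of $\rsc FG$ can be
computed in an expected number
\[
\bigl(R_FR_G\,(n+\delta)^n\bigr)^{O(k)}
\]
of operations in the ground field. Random choices affect the running time
only, never the correctness. For $k=1$ and input equations of order and degree
at most $d$, the cost is $((n+1)d)^{O(n)}$. This is polynomial in the
worst-case order of the output as soon as $d$ exceeds a fixed positive power
of $n$. On inputs of the same size, Algorithm~1 of~\cite{CMS} can need
$d^{\Omega(n^2)}$ steps. Moreover, we assume only Gessel's hypotheses, whereas
the correctness argument of~\cite{CMS} needs more
(Section~\ref{sec:hyp}).

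The method is to write the scalar product as a multiple residue and to
multiply the integrand by $e^{\eps\psi}$, for a random rational function
$\psi$ with high-order poles along the singular locus. This factor dominates
the differential system near its singularities, however complicated they are.
All integrands can then be reduced to a space of small dimension that is known
beforehand. Deforming an integral and taking a limit in the resulting equation
is an idea of~\cite{BLS}, where the denominator of a rational function is made
smooth. The singular locus of a differential system cannot be moved in this
way in general, and the exponential factor takes the place of that
deformation. The degree estimate comes from the technique of Ein and
Lazarsfeld~\cite{EL} for Skoda's division theorem; see also
Hickel~\cite{Hickel} for division bounds in terms of contact at infinity.

Section~\ref{sec:prelim} fixes the input format and turns the scalar product
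into a residue. The algorithms are given in Section~\ref{sec:alg}.
Section~\ref{sec:examples} contains applications and lower bounds. The main
theorem is stated and proved in Section~\ref{sec:proofs}, and
Section~\ref{sec:concl} lists what remains open.

\section{D-finite Symmetric Series and Residues}\label{sec:prelim}

\subsection{The scalar product}

Let $K$ be a field of characteristic~0. We write $p=(p_1,\dots,p_n)$ for the
power sums and $t=(t_1,\dots,t_k)$ for the parameters, with $n,k\ge1$. If one
argument of a scalar product involves only $p_1,\dots,p_n$, the other power
sums can be set to zero in the second argument. We thus consider two series
$F=\sum_af_a(t)p^a$ and $G=\sum_ag_a(t)p^a$ in $K[[t,p]]$, and put
\[
\rsc FG=\sum_{a\in\mathbb N^n}z_af_a(t)g_a(t),
\qquad z_a=\prod_{i=1}^n i^{a_i}a_i!.
\]
This sum is \emph{well defined} when each monomial in $t$ occurs in only
finitely many of the products $f_ag_a$. In that case
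\begin{equation}\label{eq:H}
H(s,t):=\sum_az_af_a(t)g_a(t)s^{|a|}\ \text{ belongs to }K[s][[t]],
\qquad H(1,t)=\rsc FG.
\end{equation}

\subsection{Descriptions}

A \emph{first-order description} of $F$, of dimension $R$ and degree at most
$\delta$, consists of a polynomial $q_F\ne0$ and of $R\times R$ polynomial
matrices $A_y$, one for each variable $y$ among $t,p$. All these polynomials
have total degree at most $\delta$, and
\[
q_F\,\partial_y\mathbf f=A_y\mathbf f\qquad\text{for all }y,
\]
for some vector $\mathbf f\in K[[t,p]]^R$ with first entry $F$. The vector
$\mathbf f$ is not part of the data, and the system need not be minimal or
integrable. We always take $\delta\ge1$.

Every D-finite description yields a first-order one: compute a Gr\"obner basis
over $K(t,p)$ and let $\mathbf f$ list the derivatives under the staircase.
For the most common format no Gr\"obner basis is needed. A \emph{rectangular
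description of size $d$} gives, for each variable $y$, a non-zero annihilating
operator in $\partial_y$ alone, of order at most $d$, with coefficients in
$K[t,p]$ of total degree at most $d$.

\begin{lem}\label{lem:rect}
Let $\nu=n+k$. A rectangular description of size $d$ of a series $F\neq0$ can
be converted, in $(\nu d)^{O(\nu)}$ operations, into a first-order description
of dimension at most $d^\nu$ and degree at most $\nu^2d^2$.
\end{lem}

\begin{proof}
Let $r_1,\dots,r_\nu$ be the orders and $q_0$ the product of the leading
coefficients. Let $\mathbf f$ list the derivatives $\partial^\beta F$ with
$\beta_i<r_i$ for all $i$. If $\beta_i\ge r_i$ for some $i$, apply
$\partial^{\beta-r_ie_i}$ to the $i$th equation. This expresses
$q_0\partial^\beta F$ through the $\partial^{\beta'}F$ with $\beta'\le\beta$
componentwise and $\beta'\ne\beta$, with coefficients of degree at most
$\nu d$. By induction, $q_0^{|\beta|}\partial^\beta F$ is a combination of the
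entries of $\mathbf f$ with coefficients of degree at most $|\beta|\nu d$. We
need this only for the at most $(d+1)^\nu$ indices with $\beta_i\le r_i$ for
all $i$. These satisfy $|\beta|\le\nu d$, so we may take $q_F=q_0^{\nu d}$.
Each polynomial involved has $(\nu d)^{O(\nu)}$ coefficients.
\end{proof}

\subsection{The scalar product as a residue}

For $x=(x_1,\dots,x_N)$, consider the fields of iterated Laurent series
\[
\cE=K((x_1))\cdots((x_N))((t_1))\cdots((t_k))((s)),\qquad
\cE_0=K((t_1))\cdots((t_k))((s)).
\]
The first contains both $K[[x,t,s]]$ and $K(x,t,s)$. Let
$\Res:\cE\to\cE_0$ extract the coefficient of $(x_1\cdots x_N)^{-1}$. This map
is $\cE_0$-linear, commutes with each $\partial_{t_j}$, and vanishes on the
image of each $\partial_{x_i}$.

A \emph{system of type $(N,R,\Delta)$} is a system
\begin{equation}\label{eq:system}
q\,\partial_{x_i}V=A_iV\quad(1\le i\le N),\qquad
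q\,\partial_{t_j}V=B_jV\quad(1\le j\le k),
\end{equation}
in which $A_i,B_j$ are $R\times R$ matrices, and $q\ne0$ and all matrix
entries are polynomials in $K[x,t,s]$ of total degree less than $\Delta$.

The next lemma is a residue form of the Hadamard product used in Gessel's
proof.

\begin{lem}\label{lem:residue}
First-order descriptions of $F$ and $G$, of dimensions $R_F,R_G$ and degree at
most $\delta$, give an explicit system of type
$(2n,\,2^nR_FR_G,\,2n+2\delta+2)$. This system has a solution $V$ with entries
in $\cE$ such that $\Res V_1=H$.
\end{lem}

\begin{proof}
Write $x=(u_1,\dots,u_n,v_1,\dots,v_n)$ and $\Pi=\prod_iu_iv_i$. Let
$\zeta(\omega)=\sum_{m\ge0}m!\,\omega^m$ and $\omega_i=is/(u_iv_i)$. Then
$\prod_i\zeta(\omega_i)=\sum_az_as^{|a|}u^{-a}v^{-a}$ lies in $\cE$. Put
\[
V=\Pi^{-1}\,\mathbf f(t,u)\otimes\mathbf g(t,v)\otimes
\bigotimes_{i=1}^n\binom{\zeta(\omega_i)}1 .
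\]
The coefficient of $s^m$ in $V_1$ is
$\Pi^{-1}F(t,u)G(t,v)\sum_{|a|=m}z_au^{-a}v^{-a}$, so $\Res V_1=H$. From
$\omega^2\zeta'=(1-\omega)\zeta-1$ we get
\[
u_i\partial_{u_i}\zeta(\omega_i)=v_i\partial_{v_i}\zeta(\omega_i)
=\zeta(\omega_i)+\frac{u_iv_i}{is}\bigl(1-\zeta(\omega_i)\bigr).
\]
Leibniz's rule now gives~\eqref{eq:system} with
$q=s\,\Pi\,q_F(t,u)\,q_G(t,v)$ and all degrees at most $2n+2\delta+1$.
\end{proof}

\section{Algorithms for Residues and Scalar Products}\label{sec:alg}

\subsection{The deformed integrand}

Fix a system of type $(N,R,\Delta)$ and let $L=K(t,s)$. We use the constants
\begin{equation}\label{eq:constants}
D=2N+1,\qquad m_0=N(D+1),\qquad m_1=m_0+D+1,\qquad \sigma=(30N\Delta)^N.
\end{equation}
Let $P_m$ be the $L$-vector space with basis the fractions $x^\alpha/q^m$ for
$|\alpha|\le m\Delta$. These spaces increase with $m$ and satisfy
$P_mP_{m'}\subset P_{m+m'}$. Each of $\partial_{x_i}$ and $\partial_{t_j}$ maps
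$P_m$ into $P_{m+1}$, and the entries of $A_i/q$ and $B_j/q$ lie in $P_1$.

For constants $c=(c_0,\dots,c_N)$, put
\begin{equation}\label{eq:psi}
\psi=\frac{c_0+c_1x_1^{D\Delta}+\dots+c_Nx_N^{D\Delta}}{q^D}\in P_D,
\qquad \psi_i=\partial_{x_i}\psi\in P_{D+1}.
\end{equation}
Let $V\in\cE^R$ be a solution of~\eqref{eq:system} and $\eps$ a new
indeterminate. For a row vector $a$ of length $R$ over $L(\eps)[x,1/q]$, define
\[
[a]=\Res\bigl(aVe^{\eps\psi}\bigr)\in\cE_0((\eps)),
\]
the residue being taken coefficientwise in $\eps$. This is $L(\eps)$-linear in
$a$. The properties of $\Res$ give two rules:
\begin{align}
[\psi_ib]&=-\eps^{-1}\bigl[\partial_{x_i}b+bA_i/q\bigr],\label{eq:rule1}\\
\partial_{t_j}[a]&=\bigl[\partial_{t_j}a+aB_j/q+\eps(\partial_{t_j}\psi)a\bigr].
\label{eq:rule2}
\end{align}
If $b\in P_{m-2}^R$, the vector on the right of~\eqref{eq:rule1} lies in
$P_{m-1}^R$. Therefore we can pass from $P_m^R$ to $P_{m-1}^R$ provided that
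\begin{equation}\label{eq:division}
P_m\subset P_{m_0}+\sum_{i=1}^N\psi_iP_{m-2}.
\end{equation}
This inclusion involves only $q$ and $c$, and not the matrices. We shall prove
that it holds for generic $c$, whatever the polynomial $q$.

To see the effect of the deformation, take $N=1$, $q=x$, $\Delta=2$ and the
equation $xV'=\mu V$. Then $\psi=c_0x^{-3}+c_1x^3$, and~\eqref{eq:rule1} reads
\[
(j+1+\mu)[x^j]+3\eps\bigl(c_1[x^{j+3}]-c_0[x^{j-3}]\bigr)=0.
\]
For $\eps=0$ and $\mu$ an integer, the power $x^{-1-\mu}$ cannot be reduced,
and its degree is not bounded in terms of $N,R,\Delta$. For $\eps$ an
indeterminate and $c_0c_1\ne0$, every $[x^j]$ reduces to those with $|j|\le3$.

\subsection{Statement of the algorithms}

We write $e_1$ for the row vector $(1,0,\dots,0)$.

\begin{algo}[Residue]\label{algo:res}\mbox{}\\
{\sc Input:} A system of type $(N,R,\Delta)$.\\
{\sc Output:} Non-zero operators $T_j\in K[t,s]\langle\partial_{t_j}\rangle$,
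$1\le j\le k$, that annihilate $\Res V_1$ for every solution $V\in\cE^R$.
\begin{enumerate}
\item Draw $c_0,\dots,c_N$ independently and uniformly from
$\{1,\dots,2(D+1)\sigma\}$.

\item For $m_0<m\le m_1$ and each basis element $a$ of $P_m$, solve the linear
system
\[
a=a_0+\sum_i\psi_ib_i,\qquad a_0\in P_{m_0},\quad b_i\in P_{m-2}.
\]
If one of these systems has no solution, return to Step~1. Otherwise extend the
maps $a\mapsto a_0,b_i$ linearly, and entrywise to $P_m^R$.

\item Let $\red_{m_0}$ be the identity of $P_{m_0}^R$. For $m_0<m\le m_1$,
compute the matrix of the $L(\eps)$-linear map $\red_m$ defined for
$a\in P_m^R$ by
\[
\red_m(a)=a_0-\eps^{-1}\red_{m-1}
\Bigl(\sum_i\bigl(\partial_{x_i}b_i+b_iA_i/q\bigr)\Bigr).
\]

\item Let $\beta_1,\dots,\beta_\rho$ be the basis of $P_{m_0}^R$. For each $j$,
form the $\rho\times\rho$ matrix $C_j$ whose $l$th row holds the coordinates of
\[
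\red_{m_1}\bigl(\partial_{t_j}\beta_l+\beta_lB_j/q
+\eps(\partial_{t_j}\psi)\beta_l\bigr).
\]

\item Let $\ell_0$ be the coordinate row of $e_1\in P_{m_0}^R$. For each $j$,
compute $\ell_{i+1}=\partial_{t_j}\ell_i+\ell_iC_j$ for $0\le i<\rho$, and find
$\kappa_0,\dots,\kappa_\rho\in K[t,s,\eps]$, not all zero, with
$\sum_i\kappa_i\ell_i=0$. Let $T_j$ be the coefficient of the lowest power of
$\eps$ occurring in $\sum_i\kappa_i\partial_{t_j}^i$.
\end{enumerate}
\end{algo}

\begin{algo}[Scalar Product]\label{algo:scal}\mbox{}\\
{\sc Input:} First-order descriptions of $F$ and $G$.\\
{\sc Output:} A D-finite description of $\rsc FG$.
\begin{enumerate}
\item Form the system of Lemma~\ref{lem:residue}.
\item Apply Algorithm~\ref{algo:res} to it, obtaining $T_1,\dots,T_k$.
\item Divide each $T_j$ by the largest power of $s-1$ that divides it, set
$s=1$, and return the resulting operators.
\end{enumerate}
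\end{algo}

\section{Examples}\label{sec:examples}

\subsection{Regular graphs and uniform tableaux}

Let $h_r$ be the complete homogeneous symmetric function of degree $r$. The
exponential generating function of labelled $r$-regular graphs is
$\rsc{e^Q}{e^{th_r}}$, where $Q$ is a polynomial of degree at most~2 in
$p_1,\dots,p_r$. The generating function of $r$-uniform Young tableaux has the
form $\rsc{e^Q}{(1-th_r)^{-1}}$, for another such $Q$; see~\cite{CMS}. In both
cases $n=r$, $k=1$, $R_F=R_G=1$ and $\delta\le r+1$. By
Theorem~\ref{thm:main} below, a differential equation is found in $r^{O(r)}$
expected operations. The same holds for every graph model of~\cite{CM} with
maximal degree $r$.

\subsection{Scalar products of large order}

\begin{prop}\label{prop:lower}
Let $k=1$.
\begin{enumerate}
\item For every $d\ge2$ there are $F$ and $G$ with rectangular descriptions of
size $d$ such that the least order of an equation for $\rsc FG$ is $d^n$. On
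this input, Algorithm~1 of~\cite{CMS}, run with a graded monomial order as in
that paper, examines at least $d^{n(2n+1)}/(2n+1)!$ monomials.
\item For every $\delta\ge n+2$ there are $F$ and $G$ with first-order
descriptions of degree at most $\delta$ and dimensions $1$ and $2^n$ such that
this least order is $\lfloor\delta/n\rfloor^n$.
\end{enumerate}
\end{prop}

\begin{proof}
Distinct exponentials $e^{\lambda t}$ are linearly independent over $K(t)$. An
operator annihilating a combination of them with non-zero constant
coefficients therefore annihilates each one, and the least order is the number
of terms.

(1) Take $F=\prod_i\sum_{a=1}^de^{ap_i}$ and
$G=\exp\bigl(t\sum_id^{i-1}p_i/i\bigr)$. Then
\[
\rsc FG=F(t,dt,\dots,d^{n-1}t)
\]
is a sum of $d^n$ distinct exponentials. With a graded order, the operators
that Algorithm~1 of~\cite{CMS} derives from a monomial $\alpha$ have degree at
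most $\deg\alpha$. It must therefore pass through all monomials of degree less
than $d^n$ in the $2n+1$ symbols $p,\partial_p,\partial_t$. There are
$\binom{d^n+2n}{2n+1}$ of them.

(2) Put $m=\lfloor\delta/n\rfloor$ and $B(\omega)=\sum_j\omega^j/j!^2$, and
take
\[
F=\prod_{i=1}^n\prod_{a=1}^m\frac1{1-ap_i},\qquad
G=\prod_{i=1}^nB\bigl(m^{i-1}tp_i/i\bigr).
\]
Since $(\omega\partial_\omega)^2B=\omega B$, the series $G$ has a description
of dimension $2^n$ and degree at most $n+2$, with denominator
$tp_1\cdots p_n$. The series $F$ has one of dimension~1 and degree $nm$. Write
$\prod_a(1-ay)^{-1}=\sum_a\gamma_a/(1-ay)$, with all $\gamma_a\ne0$. Then
$\rsc FG=\prod_i\sum_a\gamma_a\exp(am^{i-1}t)$, which has $m^n$ distinct terms.
\end{proof}

\subsection{The hypothesis of well-definedness}\label{sec:hyp}

The correctness argument of~\cite{CMS} moves operators from one side of the
scalar product to the other. This requires $\rsc{P\cdot F}{Q\cdot G}$ to make
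sense for polynomial differential operators $P$ and $Q$. That is so in the
applications treated there, but it does not follow from Gessel's hypotheses.

Take $n=1$, $F=\cosh p$ and $G=1+p/(1-p^2)$. By parity, $\rsc FG=1$ is well
defined. The module generated by $G$ over the Weyl algebra contains
$1=-\frac12\partial_p^2\cdot\bigl((1-p^2)G\bigr)$. Hence it contains
$p/(1-p^2)$, then $1/(1-p^2)$ and its derivative, and so $G/(p^2-1)$. Thus
$1-(p^2-1)S$ annihilates $G$ for some operator $S$. Now $p^2-1$ is the adjoint
of $\partial_p^2-1$, which annihilates $F$. The space in which Algorithm~1
of~\cite{CMS} searches therefore contains the operator~$1$, although
$\rsc FG\ne0$. Algorithm~\ref{algo:scal} avoids this difficulty, since it uses
only~\eqref{eq:H}.

\section{Termination, Correctness and Cost}\label{sec:proofs}

\subsection{Statements and plan of the proof}

Costs are counted in arithmetic operations and equality tests in $K$, and
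polynomials are stored densely. All implied constants are absolute.

\begin{thm}\label{thm:main}
Let $F,G\in K[[t,p]]$ be given by first-order descriptions of dimensions
$R_F,R_G$ and degree at most $\delta$, and suppose that $\rsc FG$ is well
defined. For each $j$, Algorithm~\ref{algo:scal} returns a non-zero operator in
$K[t]\langle\partial_{t_j}\rangle$ that annihilates $\rsc FG$ and has order at
most
\[
R_FR_G\,\bigl(300\,n(n+\delta)\bigr)^{2n}.
\]
The output is correct for all random choices, and the expected cost is
$\bigl(R_FR_G(n+\delta)^n\bigr)^{O(k)}$.
\end{thm}

The operators returned generate a D-finite ideal. With Lemma~\ref{lem:rect} we
obtain the following consequence.

\begin{cor}\label{cor:rect}
From rectangular descriptions of size $d$ of $F$ and $G$, a D-finite
description of a well-defined scalar product $\rsc FG$ can be computed at an
expected cost of $((n+k)d)^{O(k(n+k))}$. For $k=1$ the cost is
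$((n+1)d)^{O(n)}$.
\end{cor}

Theorem~\ref{thm:main} is deduced from the corresponding result for residues.

\begin{thm}\label{thm:res}
Algorithm~\ref{algo:res} is correct for all random choices. On a system of type
$(N,R,\Delta)$ it returns operators of order at most $S=R(30N\Delta)^N$, at an
expected cost of $S^{O(k)}$.
\end{thm}

The heart of the matter is the inclusion~\eqref{eq:division}. In
Section~\ref{sec:gradient} we show that, for generic $c$, the gradient of
$\psi$ is large along every arc that tends to the singular locus or to
infinity. In Section~\ref{sec:division} a vanishing theorem turns this estimate
into~\eqref{eq:division}. Sections~\ref{sec:correct} and~\ref{sec:cost} then
analyse the algorithms.

\subsection{The gradient of $\psi$ near its poles}\label{sec:gradient}

In this subsection and the next, $c_0,\dots,c_N$ are independent indeterminates
and $\Omega$ is an algebraic closure of $L(c)$. We work in the projective space
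$X=\mathbb P^N_\Omega$, with coordinates $(y_0:\dots:y_N)$ and $x_i=y_i/y_0$.
Let
\[
f=y_0^\Delta\,q(y_1/y_0,\dots,y_N/y_0).
\]
This is a form of degree $\Delta$, and $y_0$ divides it because
$\deg q<\Delta$. So $U=X\setminus\{f=0\}$ is the affine open set where
$q\ne0$. The space $P_m\otimes\Omega$ consists of the quotients by $f^m$ of the
forms of degree $m\Delta$. In particular,
\[
\psi_i=W_i/f^{D+1}\quad(1\le i\le N),
\qquad\text{with $W_i$ a form of degree $b:=(D+1)\Delta$.}
\]
We write $\val$ for the $\tau$-adic valuation on $\Omega((\tau))$. The following
lemma is a Bertini-type statement.

\begin{lem}\label{lem:arc}
Let $\gamma\in\Omega[[\tau]]^{N+1}$ satisfy $\min_j\val\gamma_j=0$, and suppose
that $\lambda=\val f(\gamma)$ is finite and positive. Then
$\min_i\val W_i(\gamma)\le2\lambda$.
\end{lem}

\begin{proof}
Put $\xi_i=\gamma_i/\gamma_0$. As $y_0$ divides $f$, we have
$\val\xi_i\ge-\lambda$. Write $\psi=\sum_{j=0}^Nc_j\varphi_j$, where the
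functions $\varphi_j=y_j^{D\Delta}/f^D$ are defined over $L$. Then
\begin{equation}\label{eq:phi}
\min_j\val\varphi_j(\xi)=-D\lambda.
\end{equation}
Suppose the conclusion fails. Then $\val\psi_i(\xi)>-(D-1)\lambda$ for all $i$.
For every derivation $\theta$ of $\Omega((\tau))$ that does not decrease
valuations, it follows that
\begin{equation}\label{eq:small}
\val\Bigl(\sum_i\psi_i(\xi)\,\theta\xi_i\Bigr)>-D\lambda.
\end{equation}

First take $\theta=\tau\,d/d\tau$. The sum in~\eqref{eq:small} is then
$\theta(\psi(\xi))$. Since $\theta$ multiplies $\tau^e$ by $e$, and
$-D\lambda<0$, we get $\val\psi(\xi)>-D\lambda$.

Next, extend the $L$-derivation $\partial/\partial c_j$ of $L(c)$ to $\Omega$,
and let $\theta$ apply it to each coefficient of a Laurent series. The chain
rule gives
\[
\varphi_j(\xi)=\theta\bigl(\psi(\xi)\bigr)-\sum_i\psi_i(\xi)\,\theta\xi_i.
\]
Both terms on the right have valuation greater than $-D\lambda$. This holds for
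every $j$, which contradicts~\eqref{eq:phi}.
\end{proof}

\subsection{Division by the gradient}\label{sec:division}

We use two classical theorems, valid over any algebraically closed field of
characteristic~0.
\begin{itemize}
\item \emph{Principalization}~\cite{Hironaka}. For a non-zero ideal sheaf
$\mathfrak a$ on a smooth projective variety $X$, there is a birational
morphism $\mu:X'\to X$ from a smooth projective variety such that
$\mathfrak a\cO_{X'}=\cO_{X'}(-\Theta)$ for an effective divisor $\Theta$.
\item \emph{Kawamata--Viehweg vanishing}~\cite[Theorem~4.3.1]{Laz}. If $M$ is a
nef and big divisor on a smooth projective variety $X'$, then
$H^i(X',\cO_{X'}(K_{X'}+M))=0$ for all $i>0$.
\end{itemize}
Step~2 of the next proof is the argument of Ein and Lazarsfeld~\cite{EL}; see
also~\cite[Section~9.6]{Laz}.

\begin{prop}\label{prop:division}
Over the field $L(c)$, the inclusion~\eqref{eq:division} holds for every
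$m>m_0$.
\end{prop}

\begin{proof}
The claim concerns the solvability of linear systems, so it is enough to prove
it over $\Omega$. Let $\mathfrak a$ be the ideal sheaf on $X$ generated by
$W_1,\dots,W_N$. It is non-zero by Lemma~\ref{lem:arc}. Choose $\mu$ and
$\Theta$ as above.

\emph{Step 1: consequences of Lemma~\ref{lem:arc}.} The zero set of
$\mathfrak a$ meets $U$ in a finite set $Z$. Otherwise it would contain a
projective curve meeting $U$. That curve also meets the hypersurface $f=0$, and
a branch at an intersection point would be an arc contradicting the lemma.

Moreover, if $\Gamma$ is a prime divisor of $X'$ with
$\mu(\Gamma)\subset\{f=0\}$, then
\begin{equation}\label{eq:orders}
\ord_\Gamma\Theta\le2\ord_\Gamma\mu^*f.
\end{equation}
Indeed, take an arc transversal to $\Gamma$ at a smooth point of $\Gamma$ lying
on no other component of $\Theta+\operatorname{div}(\mu^*f)$, and let $\gamma$
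be its image in $X$. Then $\val f(\gamma)=\ord_\Gamma\mu^*f$ and
$\min_i\val W_i(\gamma)=\ord_\Gamma\Theta$, so the lemma applies.

\emph{Step 2: vanishing.} Consider the multiplier ideal
\[
\cJ=\mu_*\cO_{X'}(K_{X'/X}-N\Theta)\subset\cO_X,
\]
which is trivial outside the zero set of $\mathfrak a$. We claim that for every
$e\ge Nb$:
\begin{enumerate}
\item[(a)] every global section of $\cJ(e)$ can be written $\sum_iW_iQ_i$, with
forms $Q_i$ of degree $e-b$;
\item[(b)] $H^1(X,\cJ(e))=0$.
\end{enumerate}
Let $h$ be the pull-back of a hyperplane, a nef and big divisor on $X'$. The
divisor $M=bh-\Theta$ is generated by the $N$ sections $W_i$, and so is nef.
For $0\le j\le N$ put
\[
\mathcal G_j=\cO_{X'}\bigl(K_{X'}+(N-j)M+(e-Nb+N+1)h\bigr)
=\cO_{X'}\bigl(K_{X'/X}-(N-j)\Theta+(e-jb)h\bigr).
\]
By Kawamata--Viehweg vanishing, no $\mathcal G_j$ has higher cohomology. The
$W_i$ have no common zero as sections of $M$, so their Koszul complex
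\[
0\to\mathcal G_N\to\dots\to\mathcal G_2^{\oplus\binom N2}
\to\mathcal G_1^{\oplus N}\to\mathcal G_0\to0
\]
is exact. Its terms being acyclic, it remains exact on global sections. Now
$\mu_*\mathcal G_0=\cJ(e)$ and $\mu_*\mathcal G_1\subset\cO_X(e-b)$, which
gives~(a). By the Leray spectral sequence, $H^1(X,\mu_*\mathcal G_0)$ injects
into $H^1(X',\mathcal G_0)=0$, which gives~(b).

\emph{Step 3: the remainder.} Let $a\in P_m\otimes\Omega$, a regular function
on $U$. The sheaf $\cO_X/\cJ$ is the direct sum of a part supported on the
finite set $Z$ and a part supported on $f=0$. Since $m_0\Delta=Nb$, claim~(b)
shows that the forms of degree $m_0\Delta$ surject onto the global sections of
$(\cO_X/\cJ)(m_0\Delta)$. Lift the class of $f^{m_0}a$ in the first summand to
such a form, and divide by $f^{m_0}$. This gives $a_0\in P_{m_0}\otimes\Omega$
such that $a-a_0$ is a section of $\cJ$ over $U$.

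\emph{Step 4: the quotients.} The product $f^m(a-a_0)$ is a form of degree
$m\Delta$. We claim that $\Phi=f^{2N}\cdot f^m(a-a_0)$ is a global section of
$\cJ((m+2N)\Delta)$. This means that
\[
\ord_\Gamma\mu^*\Phi\ge N\ord_\Gamma\Theta-\ord_\Gamma K_{X'/X}
\]
for every prime divisor $\Gamma$ of $X'$. If $\mu(\Gamma)$ meets $U$, this
holds by Step~3. Otherwise it follows from~\eqref{eq:orders}, since $f^{2N}$
divides $\Phi$ and $K_{X'/X}$ is effective.

By~(a), $\Phi=\sum_iW_iQ_i$ with
$\deg Q_i=(m+2N-D-1)\Delta=(m-2)\Delta$. Dividing by $f^{m+2N}$ gives
\[
a=a_0+\sum_i\psi_i\,\frac{Q_i}{f^{m-2}},
\]
as required.
\end{proof}

\subsection{Correctness}\label{sec:correct}

Suppose that Step~2 of Algorithm~\ref{algo:res} has succeeded, for any
$c\in K^{N+1}$, and let $V\in\cE^R$ be a solution of~\eqref{eq:system}. By
\eqref{eq:rule1} and induction on $m$, we have $[\red_m(a)]=[a]$ for
$a\in P_m^R$. The vectors reduced in Step~4 lie in
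$P_{m_1}^R+\eps P_{m_1}^R$, because $\partial_{t_j}\psi\in P_{D+1}$. By
\eqref{eq:rule2}, the column $Y=([\beta_l])_l$ thus satisfies
$\partial_{t_j}Y=C_jY$. Hence $\partial_{t_j}^i[e_1]=\ell_iY$ for all $i$.

The $\rho+1$ rows $\ell_i$ have length $\rho$, so the relation sought in Step~5
exists. The operator $\sum_i\kappa_i\partial_{t_j}^i$ then annihilates
\[
[e_1]=\Res V_1+O(\eps).
\]
Extracting the lowest power of $\eps$ gives $T_j\cdot\Res V_1=0$. The operator
$T_j$ is non-zero and has order at most $\rho$.

For Algorithm~\ref{algo:scal}, Lemma~\ref{lem:residue} gives $T_j\cdot H=0$ in
$\cE_0$. By~\eqref{eq:H}, this is an identity in the domain $K[s][[t]]$. There
we may cancel powers of $s-1$ and substitute $s=1$, and the substitution
commutes with $\partial_{t_j}$. The operators returned are therefore non-zero
and annihilate $\rsc FG$.

\subsection{Termination and cost}\label{sec:cost}

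\begin{proof}[Proof of Theorem~\ref{thm:res}]
Correctness has just been shown. The equations of Step~2 take place in
$P_{m+D-1}$, and $m+D-1\le2N^2+6N+2\le10N^2$. For $l\le10N^2$,
\[
\dim P_l=\binom{l\Delta+N}N\le\bigl(3(10N\Delta+1)\bigr)^N(11/12)^N\le
\bigl(\tfrac{11}4(10N\Delta+1)\bigr)^N,
\]
by the inequality $\binom{A}{N}\le(\mathrm eA/N)^N$ and $\mathrm e<11/4$. If
$N\Delta\ge2$ the last expression is at most $\sigma$, and if $N=\Delta=1$
then $\dim P_l\le11\le\sigma$. In particular $\rho\le R\sigma=S$, which is the
order bound.

\emph{Number of trials.} For each of the $D+1$ values of $m$, the systems of
Step~2 share one matrix. It has at most $\sigma$ rows and $(N+1)\sigma$
columns. Its entries and the right-hand sides lie in $K[t,s,c]$, with degree at
most~1 in $c$ and at most $10N^2\Delta$ in $t,s$. By
Proposition~\ref{prop:division}, all these systems are solvable over $L(c)$.
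Choose a non-zero minor of maximal size. By Cramer's rule the systems have
solutions with this minor as denominator. They thus remain solvable at every
$c\in K^{N+1}$ where the minor is a non-zero element of $K[t,s]$.

The product of the $D+1$ minors has degree at most $(D+1)\sigma$ in $c$. By the
Schwartz--Zippel lemma~\cite{Schwartz}, it vanishes at the point drawn in
Step~1 with probability at most $1/2$. The expected number of trials is
therefore at most~2.

\emph{Cost of the steps.} Call a polynomial in $K[t,s,\eps]$ \emph{small} if
its degree is $S^{O(1)}$. It then has $S^{O(k)}$ coefficients, and products and
exact quotients of small polynomials cost $S^{O(k)}$. A linear system of size
$S^{O(1)}$ with small entries is solved at cost $S^{O(k)}$ by fraction-free
elimination~\cite{Bareiss}, since all the intermediate entries are minors, and
hence small. The powers of $q$ and the other products needed to write down the
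matrices have degree $O(N^2\Delta)$ in $N+k+1$ variables, so they also cost
$S^{O(k)}$.

Step~2 yields, for each $m$, solutions with small numerators and a small common
denominator $\pi_m$. Step~3 consists of $D+1$ successive matrix products and
sums, in which degrees add. Consequently $C_j=\widehat C_j/w$, where
$w=\eps^{D+1}\prod_m\pi_m$ and the entries of $\widehat C_j$ are small. In
Step~5, the rows $\widehat\ell_i=w^i\ell_i$ are polynomial and satisfy
\[
\widehat\ell_{i+1}=w\,\partial_{t_j}\widehat\ell_i
-i(\partial_{t_j}w)\,\widehat\ell_i+\widehat\ell_i\widehat C_j .
\]
Their degrees grow linearly with $i$, so they are small for $i\le\rho$. One
more elimination gives a relation $\sum_i\widehat\kappa_i\widehat\ell_i=0$ with
small coefficients, and we take $\kappa_i=w^i\widehat\kappa_i$. Repeating
Steps 4 and~5 for the $k$ parameters leaves the total at $S^{O(k)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
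Correctness was shown in Section~\ref{sec:correct}. In Lemma~\ref{lem:residue}
we have $N=2n$, $R=2^nR_FR_G$ and $\Delta=2n+2\delta+2\le3(n+\delta)$. Hence
\[
S\le2^nR_FR_G\bigl(180\,n(n+\delta)\bigr)^{2n}
\le R_FR_G\bigl(300\,n(n+\delta)\bigr)^{2n}
=\bigl(R_FR_G(n+\delta)^n\bigr)^{O(1)}.
\]
Forming the system and removing the powers of $s-1$ both cost $S^{O(k)}$.
Theorem~\ref{thm:res} completes the proof.
\end{proof}

\section{Conclusions and Open Problems}\label{sec:concl}

\subsection{Other residues}

Theorem~\ref{thm:res} makes no use of symmetric functions. For instance, the
diagonal of a series $F(y_0,\dots,y_N)$ is the residue of
\[
(x_1\cdots x_N)^{-1}F\bigl(t/(x_1\cdots x_N),x_1,\dots,x_N\bigr).
\]
A first-order description of $F$ of dimension $R$ and degree $\delta$ gives a
system of type $(N,R,O(N\delta))$ for this integrand. An equation for the
diagonal is therefore found in $\bigl(R(2N\delta)^N\bigr)^{O(1)}$ expected
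operations.

\subsection{What is not proved}

By Proposition~\ref{prop:lower}, the bound of Corollary~\ref{cor:rect} for
$k=1$ is optimal up to the constant in the exponent when $d$ exceeds a fixed
positive power of $n$. For bounded $d$ there remains a factor $n^{O(n)}$ that
we have not removed. The choice of $c$ is random, and we do not give a
deterministic rule of the same cost. For a D-finite description that is neither
first-order nor rectangular, the preliminary Gr\"obner basis computation is not
included in our bounds.

Like the algorithms of~\cite{CMS}, Algorithm~\ref{algo:scal} returns only part
of the annihilator of $\rsc FG$. The input does not determine the whole of it,
since a description has many solutions. Finally, the constants in the exponents
are large and the algorithm has not been implemented, so we make no claim about
its speed in practice against the methods of~\cite{CM,BCL}.

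\end{document}
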